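\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\vc}{vc}
\DeclareMathOperator{\gr}{greedy}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calT}{\mathcal{T}}

\title{A Short Proof That Clique Is Hard on Average\\
for Sherali-Adams with Bounded Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of de Rezende, Potechin and Risse that Sherali-Adams needs coefficient size $n^{\Omega(D)}$ to refute the $k$-clique formula on a random graph of density $n^{-2/D}$. They proved this for $D\le 2\log n$ and $k\le n^{1/66}$. Our argument covers all $D,k\le n^{1/60}$, and so it also applies to dense graphs, a case they left open. The main idea is to truncate their pseudo-measure by the size of a greedy matching rather than that of a minimum vertex cover. The only outside result we use is Hoeffding's inequality.
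\end{abstract}

\tableofcontents

\section{Introduction}

Deciding whether an $n$-vertex graph has a clique of size $k$ is one of Karp's original $\mathbf{NP}$-complete problems~\cite{Karp}. Exhaustive search takes time $n^{O(k)}$, and under the exponential time hypothesis the exponent cannot be lowered to $o(k)$~\cite{CHKX}. The problem appears to stay hard on average. A random graph of density $n^{-2/D}$ has no clique much larger than $D$, yet no algorithm is known that certifies in time $n^{o(D)}$ the absence of a clique of size $n^{\varepsilon}$, for small $\varepsilon>0$.

Unconditional evidence for this hardness comes from restricted models. Rossman proved average-case lower bounds for constant-depth and monotone circuits~\cite{Ros08,Ros14}. In proof complexity one asks how long a refutation of the statement ``$G$ has a $k$-clique'' must be. For the usual unary encoding, average-case bounds of $n^{\Omega(k)}$ are known for tree-like and regular resolution~\cite{BGL,ABRLNR}. For general resolution there are average-case bounds for very large $k$~\cite{BIS}, and Atserias recently proved an $n^{\Omega(k)}$ bound in the worst case~\cite{Ats}. For the binary encoding on dense random graphs, lower bounds are also known for cutting planes~\cite{DEGJR}.

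De Rezende, Potechin and Risse~\cite{DPR} proved an average-case $n^{\Omega(D)}$ bound for Sherali-Adams with bounded coefficients. They construct a signed measure on the candidate cliques that is almost zero on the axioms and almost non-negative on every monomial. The second requirement accounts for the most difficult part of their paper. The method has since been extended to tree-like semantic proof systems~\cite{DEGR}, where non-negativity is not used. We know of no other proof of the Sherali-Adams bound.

\subsection{Our Result}

We reprove the theorem of~\cite{DPR} by a much shorter argument, and for a wider range of parameters.

\begin{theorem}[Informal]\label{thm:informal}
Let $k,D\le N^{1/62}$ and $G\sim\calG(N,N^{-2/D})$. Asymptotically almost surely, every Sherali-Adams proof with polynomially bounded coefficients that $G$ has no $k$-clique is of size $N^{\Omega(D)}$.
\end{theorem}

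The original proof needs $D$ to be at most logarithmic, and going beyond this is posed as an open problem in~\cite[Section~9]{DPR}.

The overall plan is due to~\cite{DPR}. From there we take the notion of a pseudo-measure (see also~\cite{PZ}) and its construction as a truncated Fourier expansion in the spirit of pseudo-calibration~\cite{BHKKMP}. We also take the ideas of summing characters over Boolean intervals, of extracting cancellation from a matching, and of peeling a rectangle until its common neighborhoods have the expected size. Four changes remove most of the work.

\begin{enumerate}
\item We truncate by the size of the \emph{greedy matching}. The graphs with a given greedy matching form an interval for a trivial reason. This replaces the theory of cores~\cite[Section~4]{DPR}.
\item On a peeled rectangle we prove only that the measure is positive, by charging each term to a non-negative term that dominates it. This replaces the analysis of main sums and boundary sums~\cite[Section~7]{DPR}.
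\item We stop peeling at a third of the truncation level. This lets us insist on sides of size $n^{3/4}$, so that one character sum estimate serves for both the axioms and non-negativity. No separate estimate for small rectangles and no random subdivision~\cite[Section~7.2]{DPR} are needed.
\item We prove that estimate one matching edge at a time, from Hoeffding's inequality. This replaces the moment method and encoding argument~\cite[Section~8.3]{DPR}.
\end{enumerate}

Truncation by the \emph{maximum} matching was considered in~\cite[Section~3.1]{DPR} and set aside for lack of a suitable partition. Resumming an expansion over the fibers of an algorithm is a classical device, which goes back at least to Penrose's work on cluster expansions~\cite{Pen}.

\subsection{Organization}

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:overview} states the main theorem and defines the measure. Section~\ref{sec:greedy} treats greedy matchings, and Section~\ref{sec:wb} lists the properties we need from the graph. Sections~\ref{sec:hard} and~\ref{sec:good} derive the lower bound from these properties, and Section~\ref{sec:random} verifies them for random graphs. Section~\ref{sec:conclusion} contains closing remarks.

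\section{Preliminaries}\label{sec:prelim}

We write $[k]=\{1,\dots,k\}$, and $x=(1\pm\varepsilon)y$ means $|x-y|\le\varepsilon y$. Throughout, $n$ exceeds a sufficiently large absolute constant. Hoeffding's inequality~\cite{Hoe} states that if $X$ is a sum of at most $r$ independent random variables, each confined to an interval of length $L$, then for all $\lambda>0$
\begin{equation}\label{eq:hoeffding}
\Pr\bigl[|X-\mathbb{E}X|>\lambda\bigr]\le 2\exp\bigl(-2\lambda^2/(rL^2)\bigr).
\end{equation}

\subsection{Semantic Sherali-Adams}

Consider axioms $q_1=0,\dots,q_r=0$ in Boolean variables $x_v$ and their twins $\bar x_v$. A \emph{Sherali-Adams refutation} is an identity
\begin{equation}\label{eq:SA}
\sum_{j} g_jq_j+f_0=-1
\end{equation}
that holds on all $0/1$ assignments with $\bar x_v=1-x_v$. Here the $g_j$ are arbitrary polynomials and $f_0$ is a polynomial with non-negative coefficients. The \emph{coefficient size} is obtained by expanding the left side without cancellation and adding up the absolute values of the coefficients. The \emph{size} is the total bit length of these coefficients, so it is at least the number of monomials. As in~\cite{DPR}, the degree is unrestricted and the Boolean axioms are free of charge.

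\subsection{Graph Theory}

The graph $G$ has vertex set $V$, divided into \emph{blocks} $V_1,\dots,V_k$ of size $n$. In $\calG(n,k,p)$, each pair of vertices from different blocks is an edge independently with probability $p$. We write $\Gamma(T)$ for the set of vertices adjacent to every vertex of $T$, so $\Gamma(\emptyset)=V$.

A \emph{rectangle over $B\subseteq[k]$} is a product $Q=\prod_{i\in B}Q_i$ with \emph{sides} $Q_i\subseteq V_i$. If $B$ is not mentioned, then $B=[k]$. The full rectangle is $\calT=V_1\times\dots\times V_k$. For $P\subseteq B$ we write $t_P$ and $Q_P$ for the projections of a tuple $t$ and of $Q$ to $P$. For $a\in Q_P$, the \emph{slice} $Q^a=\{t\in Q: t_P=a\}$ is again a rectangle over $B$.

A \emph{pattern} is a graph on $[k]$, identified with its edge set. We write $H[B]$ for the pattern induced on $B$, $\vc(H)$ for the least size of a vertex cover, and $H+e$ and $H-e$ for $H\cup\{e\}$ and $H\setminus\{e\}$. There are at most $k^{2m}$ patterns with at most $m$ edges. For disjoint patterns $F$ and $E$, the \emph{interval} $[F,F\cup E]$ consists of all $H$ with $F\subseteq H\subseteq F\cup E$.

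\subsection{Clique Formula}

The \emph{$k$-clique formula over $G$} has a block axiom $\sum_{v\in V_i}x_v-1=0$ for each $i\in[k]$, and an edge axiom $x_ux_v=0$ for each non-adjacent pair $u,v$ from different blocks. An \emph{axiom rectangle} is a rectangle whose tuples all contain one fixed such pair.

For $t\in\calT$, let $\rho_t$ be the assignment with $x_v=1$ exactly when $v$ occurs in $t$. It satisfies the block axioms. Each literal constrains a single coordinate of $t$, so the tuples $t$ for which $\rho_t$ sets a given monomial to $1$ form a rectangle. If the monomial is a multiple of an edge axiom, they form an axiom rectangle.

\section{Main Theorem and Proof Overview}\label{sec:overview}

Since $2\log n\le n^{1/60}$ for large $n$, the following statement contains the main theorem of~\cite[Theorem~3.1]{DPR}.

\begin{theorem}[Main theorem]\label{thm:main}
Let $k=k(n)$ and $D=D(n)>0$ be at most $n^{1/60}$, and let $G\sim\calG(n,k,n^{-2/D})$. Asymptotically almost surely, every Sherali-Adams refutation of the $k$-clique formula over $G$ has coefficient size at least $n^{D/40000}$.
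\end{theorem}

We prove it by exhibiting a dual object.

\begin{definition}[Pseudo-measure, after~\cite{DPR}]
Give each tuple $t\in\calT$ a real weight $\mu(t)$, and let $\mu(Q)=\sum_{t\in Q}\mu(t)$. We call $\mu$ a \emph{$\delta$-pseudo-measure} if
\begin{enumerate}
\item $\mu(\calT)=1$,
\item $|\mu(Q)|\le\delta$ for every axiom rectangle $Q$, and
\item $\mu(Q)\ge-\delta$ for every rectangle $Q$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:dual}
If a $\delta$-pseudo-measure exists, then every refutation of the $k$-clique formula over $G$ has coefficient size at least $1/\delta$.
\end{proposition}

\begin{proof}
Evaluate~\eqref{eq:SA} at $\rho_t$, multiply by $\mu(t)$ and sum over $t$. The right side becomes $-1$. On the left, the multiples of block axioms vanish, and every other monomial with coefficient $\alpha$ contributes at least $-\delta|\alpha|$.
\end{proof}

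Theorem~\ref{thm:informal} concerns the formula with the axiom $\sum_vx_v=k$ and an edge axiom for every non-edge. To deduce it, fix $k$ disjoint blocks of size $n=\lfloor N/k\rfloor\ge N^{60/62}$. The edges between blocks are distributed as $\calG(n,k,n^{-2/D'})$ with $D'=D\log n/\log N$, and $k,D'\le n^{1/60}$. Every axiom other than the edge axioms between blocks vanishes at every $\rho_t$. So Proposition~\ref{prop:dual} still applies, and the pseudo-measure behind Theorem~\ref{thm:main} gives coefficient size $N^{cD}$ for an absolute constant $c>0$. A refutation with coefficients bounded by $N^b$ therefore has at least $N^{cD-b}$ monomials. It also has at least $N$ monomials, because it must use the axiom $\sum_vx_v=k$. Hence its size is at least $N^{cD/(b+1)}$.

\subsection{Our Pseudo-Measure}

The uniform distribution on $\calT$ is an $n^{-2}$-pseudo-measure, which proves Theorem~\ref{thm:main} for $D<9000$. From now on let $D\ge9000$, and put
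\[
p=n^{-2/D},\qquad K=n^{1/60},\qquad s=n^{3/4}=K^{45},\qquad
\ell=\lfloor D/3000\rfloor,\qquad d=3\ell .
\]
We use the following consequences of these choices freely:
\begin{equation}\label{eq:params}
k\le K,\qquad 4d\le K,\qquad p^{-d}\le K^{1/8},\qquad \ell\ge\max\{3,D/4000\}.
\end{equation}

For a tuple $t$ and a pair $e=\{i,j\}$, let $\pi_e(t)$ be $1/p$ if $t_i$ and $t_j$ are adjacent in $G$, and $0$ otherwise. Let $\chi_e=\pi_e-1$. Then $|\chi_e|\le1/p$, and $\chi_e(t)$ has mean zero over the choice of $G$. For a pattern $H$ put $\pi_H=\prod_{e\in H}\pi_e$ and $\chi_H=\prod_{e\in H}\chi_e$. Expanding $\pi_E=\prod_{e\in E}(1+\chi_e)$ gives
\begin{equation}\label{eq:interval}
\sum_{H\in[F,F\cup E]}\chi_H=\chi_F\,\pi_E .
\end{equation}
All our estimates concern the sums
\[
S_{F,E}(Q)=\sum_{t\in Q}\chi_F(t)\,\pi_E(t),
\]
where $Q$ is a rectangle over some $B$, and $F$ and $E$ are disjoint patterns on $B$.

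By~\eqref{eq:interval}, the sum of $\chi_H(t)$ over all patterns is a multiple of the indicator that $t$ is a clique. We truncate this sum as follows. Fix any linear order on the pairs in $[k]$. The \emph{greedy matching} $\gr(H)$ is obtained by scanning the edges of $H$ in this order and keeping each edge that is disjoint from those kept so far. Let $\phi(H)=1$ if $\gr(H)$ has at most $d$ edges, and $\phi(H)=0$ otherwise. Our measure, before normalization, is
\begin{equation}\label{eq:mu}
\mu(Q)=n^{-k}\sum_{t\in Q}\sum_H\phi(H)\,\chi_H(t).
\end{equation}

\subsection{Why the Measure Should Work}

If the sides of $Q$ are large and its common neighborhoods have the expected size, then $\pi_E$ has average of order one on $Q$. Moreover, each edge of a matching in $F$ shrinks $S_{F,E}(Q)$ by a power of $n$, which outweighs the $k^2$ ways to choose that edge. On such a rectangle the empty pattern dominates~\eqref{eq:mu}, and the measure is positive.

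On an axiom rectangle some $\chi_e$ is identically $-1$. The terms $H$ and $H+e$ then cancel unless the truncation separates them. This happens only when $H$ has a matching with $d$ edges, so what survives is $n^{-\Omega(d)}$.

From an arbitrary rectangle we delete vertices one by one until what remains is empty or has positive measure. Each deletion cuts off an axiom rectangle or a slice with one more fixed vertex. We recurse on the latter, and after $\ell$ rounds the slices are too small to matter.

\section{Greedy Matchings}\label{sec:greedy}

For a matching $M$ on $[k]$, let $E_M$ be the set of pairs that share an endpoint with an earlier pair belonging to $M$. This set is disjoint from $M$, and the $2|M|$ endpoints of $M$ cover $M\cup E_M$.

\begin{lemma}\label{lem:fiber}
We have $\gr(H)=M$ if and only if $H\in[M,M\cup E_M]$.
\end{lemma}

\begin{proof}
If $\gr(H)=M$, then every discarded edge meets an earlier kept edge, and so lies in $E_M$. Conversely, let $H\in[M,M\cup E_M]$. By induction along the order, the scan keeps the edges of $M$ and discards the other edges of $H$.
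\end{proof}

Together with~\eqref{eq:interval}, this writes the measure as a sum over matchings:
\begin{equation}\label{eq:mu-matchings}
\mu(Q)=n^{-k}\sum_{M:\,|M|\le d}S_{M,E_M}(Q).
\end{equation}
Adding an edge can shrink the greedy matching, so $\phi$ need not be monotone. This does no harm, because a non-empty intersection of intervals is an interval.

\begin{lemma}\label{lem:boundary}
Fix a pair $e$. The patterns $H\not\ni e$ with $\phi(H)\ne\phi(H+e)$ can be partitioned into at most $K^{6d}$ intervals $[F,F\cup E]$ such that, for each of them, $\phi(H)-\phi(H+e)$ is constant, $|F|\le3d$, $\vc(E)\le2d$, and $F$ contains a matching with $d$ edges.
\end{lemma}

\begin{proof}
Classify the patterns $H\not\ni e$ by the two matchings $M=\gr(H)$ and $M'=\gr(H+e)$. These determine $\phi(H)-\phi(H+e)$. By Lemma~\ref{lem:fiber}, each non-empty class is the interval with
\[
F=(M\cup M')-e,\qquad F\cup E=\bigl((M\cup E_M)\cap(M'\cup E_{M'})\bigr)-e .
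\]
Suppose that $\phi(H)\ne\phi(H+e)$ on this class. Then one of $M,M'$ has at most $d$ edges and the other has more than $d$. The endpoints of the smaller one cover $F\cup E$, so $\vc(F\cup E)\le2d$. The larger one, with $e$ removed, is a matching in $F$, and so has between $d$ and $2d$ edges. Thus $|F|\le3d$. Distinct classes have distinct least elements $F$, so there are at most $K^{6d}$ such classes.
\end{proof}

\section{Well-Behaved Graphs}\label{sec:wb}

We need three properties of $G$. The first two concern common neighborhoods and are variants of properties used in~\cite{DPR}, which in turn draws on~\cite{BIS,ABRLNR}. The third gives square-root cancellation for a single edge of a pattern.

\begin{definition}[Regular rectangle]
A rectangle $Q$ over $B$ is \emph{regular} if, for every $j\in B$, we have $|Q_j|\ge s$ and
\[
|\Gamma(T)\cap Q_j|=(1\pm1/K)\,p^{|T|}\,|Q_j|
\]
for every set $T$ of at most $4d$ vertices from the other sides of $Q$.
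\end{definition}

\begin{definition}[Well-behaved graph]
The graph $G$ is \emph{well-behaved} if the following hold.
\begin{enumerate}
\item\label{p:full} The full rectangle $\calT$ is regular.
\item\label{p:delete} Every rectangle over any $B\subseteq[k]$ can be made empty or regular by deleting a total of at most $2s$ vertices from its sides.
\item\label{p:cancel} For every non-empty rectangle $Q$ over any $B\subseteq[k]$, all disjoint patterns $F,E$ on $B$, and every $f\in F$,
\[
|S_{F,E}(Q)|\le p^{-1}\sqrt{kn\,|Q_f|}\;\max_{a\in Q_f}|S_{F-f,E}(Q^a)| .
\]
\end{enumerate}
\end{definition}

The next theorem is proved in Section~\ref{sec:random}.

\begin{theorem}\label{thm:random}
Asymptotically almost surely, $G\sim\calG(n,k,p)$ is well-behaved.
\end{theorem}

\section{Clique Is Hard on Well-Behaved Graphs}\label{sec:hard}

In this section and the next, $G$ is a fixed well-behaved graph.

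\begin{theorem}\label{thm:mu}
The normalized measure $\mu/\mu(\calT)$ is an $n^{-\ell/10}$-pseudo-measure.
\end{theorem}

Since $\ell\ge D/4000$, Theorem~\ref{thm:main} follows from Theorems~\ref{thm:random} and~\ref{thm:mu} and Proposition~\ref{prop:dual}. We split the proof of Theorem~\ref{thm:mu} into three lemmas, one of which needs a definition.

\begin{definition}[Good rectangle]
A rectangle $Q$ is \emph{good} if there is a set $R\subseteq[k]$ with $|R|\le\ell$ such that $Q_{[k]\setminus R}$ is regular and each side $Q_i$ with $i\in R$ is a single vertex adjacent to all vertices in the other sides.
\end{definition}

\begin{lemma}\label{lem:axiom}
Every axiom rectangle $Q$ satisfies $|\mu(Q)|\le n^{-\ell}$.
\end{lemma}

\begin{lemma}\label{lem:good}
Every good rectangle $Q$ satisfies $\mu(Q)\ge\frac14 n^{-k}|Q|$.
\end{lemma}

\begin{lemma}\label{lem:nonneg}
Every rectangle $Q$ satisfies $\mu(Q)\ge-K^{-7\ell}$.
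\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:mu}]
By Property~\ref{p:full}, $\calT$ is good with $R=\emptyset$, so $\mu(\calT)\ge1/4$. After normalization, the errors in Lemmas~\ref{lem:axiom} and~\ref{lem:nonneg} are at most $4K^{-7\ell}\le K^{-6\ell}=n^{-\ell/10}$.
\end{proof}

We first bound the sums $S_{F,E}$, and then prove Lemmas~\ref{lem:axiom} and~\ref{lem:nonneg}. Lemma~\ref{lem:good} is proved in Section~\ref{sec:good}.

\subsection{Sums over Intervals Are Bounded}

For $F=\emptyset$ the sum counts copies of $E$, which can be done one vertex at a time.

\begin{lemma}\label{lem:count}
Let $Q$ be a regular rectangle over $B$, and let $E$ be a pattern on $B$ with $\vc(E)\le2d$. Then $S_{\emptyset,E}(Q)\ge|Q|/3$. Moreover, for every $P\subseteq B$ with $|P|\le2d$ and every $a\in Q_P$,
\[
S_{\emptyset,E}(Q^a)\le 3K^{|P|/8}\,|Q|/|Q_P| .
\]
\end{lemma}

\begin{proof}
Let $C\subseteq B$ be a vertex cover of $E$ of size at most $2d$. Order $B$ so that $P$ comes first, then $C\setminus P$, and then the rest. For $j\in B\setminus P$, let $I_j$ be the set of $E$-neighbors of $j$ that precede it. Then $I_j\subseteq P\cup C$, so $|I_j|\le4d$. For $t\in Q^a$ we have
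\[
\pi_E(t)=\pi_{E[P]}(a)\prod_{j\in B\setminus P}p^{-|I_j|}\,\mathbf{1}\bigl[t_j\in\Gamma(t_{I_j})\bigr].
\]
Sum over the coordinates $t_j$ from last to first. By regularity, each one contributes a factor $(1\pm1/K)|Q_j|$, whatever the earlier coordinates are. There are at most $K$ coordinates, so $S_{\emptyset,E}(Q^a)$ is within a factor $3$ of $\pi_{E[P]}(a)\,|Q|/|Q_P|$. Taking $P=\emptyset$ gives the lower bound. The upper bound follows from $\pi_{E[P]}(a)\le p^{-|P|^2/2}\le p^{-d|P|}\le K^{|P|/8}$.
\end{proof}

A matching in $F$ gives a saving for each of its edges.

\begin{lemma}\label{lem:matching}
Let $Z$ be a regular rectangle over $B$ whose sides have size at least $\sigma$. Let $F,E$ be disjoint patterns on $B$ with $|F|\le3d$ and $\vc(E)\le2d$. If $F$ contains a matching with $m$ edges, where $1\le m\le d$, then every rectangle $Q\subseteq Z$ over $B$ satisfies
\[
|S_{F,E}(Q)|\le(K^{32}/\sigma)^m\,|Z| .
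\]
\end{lemma}

\begin{proof}
We may assume that $Q$ is non-empty. Let $M$ be the matching and $P$ the set of its $2m$ endpoints. Apply Property~\ref{p:cancel} to the edges of $M$ in turn, each time passing to a slice that attains the maximum. As these edges are disjoint, we end with some $a\in Q_P$ such that
\[
|S_{F,E}(Q)|\le p^{-m}(kn)^{m/2}\,|Q_P|^{1/2}\,|S_{F\setminus M,E}(Q^a)|
\le p^{-|F|}(kn)^{m/2}\,|Z_P|^{1/2}\,S_{\emptyset,E}(Z^a).
\]
The second step uses $|\chi_e|\le1/p$, $\pi_E\ge0$ and $Q\subseteq Z$. We have $p^{-|F|}\le K^{1/2}$, $kn\le K^{61}$ and $|Z_P|\ge\sigma^{2m}$. By Lemma~\ref{lem:count}, the right side is therefore at most
\[
K^{1/2}\cdot K^{61m/2}\cdot3K^{m/4}\cdot\sigma^{-m}|Z|\le(K^{32}/\sigma)^m\,|Z| . \qedhere
\]
\end{proof}

\subsection{Axiom Rectangles Have Small Measure}

\begin{proof}[Proof of Lemma~\ref{lem:axiom}]
There is a pair $e$ with $\chi_e(t)=-1$ for all $t\in Q$. Pairing $H$ with $H+e$ in~\eqref{eq:mu} gives
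\[
\mu(Q)=n^{-k}\sum_{t\in Q}\sum_{H\not\ni e}\bigl(\phi(H)-\phi(H+e)\bigr)\chi_H(t).
\]
By Lemma~\ref{lem:boundary} and~\eqref{eq:interval}, this is a sum of at most $K^{6d}$ terms $\pm n^{-k}S_{F,E}(Q)$. Lemma~\ref{lem:matching} applies to each of them with $Z=\calT$, $\sigma=n=K^{60}$ and $m=d$. Hence $|\mu(Q)|\le K^{6d}K^{-28d}=K^{-66\ell}\le n^{-\ell}$.
\end{proof}

\subsection{No Rectangle Is Very Negative}

\begin{proof}[Proof of Lemma~\ref{lem:nonneg}]
Let $\delta_i=K^{-7\ell-46i}$. We show for $i=\ell,\ell-1,\dots,0$ that every rectangle $Q$ with at least $i$ singleton sides has $\mu(Q)\ge-\delta_i$. The case $i=0$ is the lemma. Let $R$ index exactly $i$ singleton sides of $Q$, and let $a$ be the tuple of their vertices.

Suppose first that $i=\ell$. Since $Q\subseteq\calT^a$, equation~\eqref{eq:mu-matchings} and Lemma~\ref{lem:count} give
\[
|\mu(Q)|\le n^{-k}\sum_{|M|\le d}p^{-d}\,S_{\emptyset,E_M}(\calT^a)
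\le K^{2d}\cdot K^{1/8}\cdot3K^{\ell/8}\,n^{-\ell}\le K^{7\ell}n^{-\ell}=\delta_\ell .
\]

Now let $i<\ell$. If two vertices of $a$ are non-adjacent, then Lemma~\ref{lem:axiom} gives $\mu(Q)\ge-n^{-\ell}\ge-\delta_i$. Otherwise we delete vertices, one at a time, from the sides outside $R$. Deleting $v$ removes from the current rectangle the slice of tuples that contain $v$. There are two stages.
\begin{enumerate}
\item Delete every vertex that is non-adjacent to some vertex of $a$. This removes at most $kn$ slices, and each is an axiom rectangle.
\item Using Property~\ref{p:delete}, delete at most $2s$ more vertices so that the product of the sides outside $R$ becomes empty or regular. Each slice removed here has at least $i+1$ singleton sides.
\end{enumerate}
What remains is empty or good, so its measure is non-negative by Lemma~\ref{lem:good}. Lemma~\ref{lem:axiom} and the induction hypothesis now give
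\[
-\mu(Q)\le kn\cdot n^{-\ell}+2s\,\delta_{i+1}\le\bigl(K^{15-7\ell}+2/K\bigr)\delta_i\le\delta_i ,
\]
where we used $\delta_i\ge K^{46-53\ell}$ and $\ell\ge3$.
\end{proof}

\section{The Measure Is Positive on Good Rectangles}\label{sec:good}

On a good rectangle, a matching whose edges all meet $R$ contributes a non-negative term to~\eqref{eq:mu-matchings}. We show that this term outweighs all extensions of that matching by edges that avoid $R$.

\begin{proof}[Proof of Lemma~\ref{lem:good}]
Let $B=[k]\setminus R$, so that $|Q_B|=|Q|$. If a pair $e$ meets $R$, then $\pi_e=1/p$ and $\chi_e=1/p-1\ge0$ throughout $Q$. Split each matching $M$ in~\eqref{eq:mu-matchings} into $M_1=M[B]$ and $M_0=M\setminus M_1$. Let $r(M)$ be the number of pairs in $E_M$ that meet $R$. Pulling out the constant factors gives
\[
S_{M,E_M}(Q)=c(M)\,S_{M_1,E_M[B]}(Q_B),
\qquad\text{where}\quad c(M)=(1/p-1)^{|M_0|}\,p^{-r(M)}\ge0 .
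\]
Note that $Q_B$ is regular and $\vc(E_M[B])\le2d$.

Fix $M_0$. By Lemma~\ref{lem:count}, the term with $M_1=\emptyset$ is at least $c(M_0)|Q|/3$.

Now let $|M_1|=m\ge1$. We have $E_M=E_{M_0}\cup E_{M_1}$, and a pair in $E_{M_1}$ that meets $R$ joins $R$ to an endpoint of $M_1$. Hence $r(M)\le r(M_0)+2m\ell$, and so $c(M)\le K^m c(M_0)$. Lemma~\ref{lem:matching} with $Z=Q_B$ and $\sigma=s=K^{45}$ gives $|S_{M_1,E_M[B]}(Q_B)|\le K^{-13m}|Q|$. There are at most $K^{2m}$ choices of $M_1$. The terms with the given $M_0$ therefore add up to at least
\[
c(M_0)\,|Q|\Bigl(\frac13-\sum_{m\ge1}K^{2m}\cdot K^{m}\cdot K^{-13m}\Bigr)\ge\frac14\,c(M_0)\,|Q| .
\]
Summing over $M_0$ proves the lemma, since $c(\emptyset)=1$ and every $c(M_0)$ is non-negative.
\end{proof}

\section{Random Graphs Are Well-Behaved}\label{sec:random}

It remains to prove Theorem~\ref{thm:random}. Each property follows from Hoeffding's inequality and a union bound.

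\subsection{Common Neighborhoods Have the Expected Size}

The argument here is the error set argument of~\cite[Section~8.1]{DPR}, carried out with additive errors.

\begin{proof}[Proof of Properties~\ref{p:full} and~\ref{p:delete}]
Let $U\subseteq V_j$. Call a set $T\subseteq V\setminus V_j$ of at most $4d$ vertices \emph{atypical for $U$} if
\[
\bigl|\,|\Gamma(T)\cap U|-p^{|T|}|U|\,\bigr|>n^{2/3}=K^{40}.
\]
The empty set is never atypical. By~\eqref{eq:hoeffding}, a given $T$ is atypical for a given $U$ with probability at most $2\exp(-2n^{1/3})$. There are at most $(kn+1)^{4d}=\exp(o(n^{1/3}))$ sets $T$, so for each $U$ these probabilities sum to at most $\exp(-n^{1/3})$. In particular, asymptotically almost surely no set is atypical for any whole block. This gives Property~\ref{p:full}, because $K^{40}\le p^{4d}n/K$.

For pairwise disjoint sets $T$, the events of being atypical for $U$ are independent. So the probability that $U$ has $w=\lceil n^{2/3}\rceil$ pairwise disjoint atypical sets is at most $\exp(-n^{1/3})^w\le \exp(-n)$. There are at most $k2^n$ sets $U$, so asymptotically almost surely this happens for none of them. In that case let $W(U)$ be the union of a maximal family of pairwise disjoint atypical sets for $U$. It has at most $4dK^{40}\le K^{41}$ vertices, and it meets every set that is atypical for $U$.

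Now take a rectangle $Q$ over $B$. If some side has at most $2s$ vertices, delete all of them. Otherwise delete the vertices in $W=\bigcup_{j\in B}W(Q_j)$. As $|W|\le K^{42}\le s$, each new side $Q_j'=Q_j\setminus W$ has at least $s$ vertices. A set $T$ of at most $4d$ vertices from the other new sides avoids $W$, so it is not atypical for $Q_j$. Therefore
\[
\bigl|\,|\Gamma(T)\cap Q'_j|-p^{|T|}|Q'_j|\,\bigr|\le K^{40}+|W|\le K^{43}\le p^{4d}s/K\le p^{|T|}|Q_j'|/K ,
\]
and the new rectangle is regular.
\end{proof}

\subsection{A Single Edge Gives Cancellation}

\begin{proof}[Proof of Property~\ref{p:cancel}]
Fix $Q$, $F$, $E$ and $f=\{i,j\}$, and write
\[
S_{F,E}(Q)=\sum_{a\in Q_f}\chi_f(a)\,S_{F-f,E}(Q^a).
\]
Condition on all of $G$ except the edges between $V_i$ and $V_j$. Since $f$ lies in neither $F-f$ nor $E$, this fixes the numbers $S_{F-f,E}(Q^a)$. Let $L$ be their largest absolute value. If $L=0$ there is nothing to prove. Otherwise the $|Q_f|$ summands are independent, have mean zero, and each lie in an interval of length $L/p$. By~\eqref{eq:hoeffding}, the sum exceeds $p^{-1}\sqrt{kn|Q_f|}\,L$ in absolute value with probability at most $2\exp(-2kn)$.

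A non-empty rectangle and its index set $B$ are determined by the union of its sides, so there are at most $2^{kn}$ choices of $Q$. There are at most $4^{\binom k2}\le2^{kn}$ choices of $(F,E,f)$. The total failure probability is at most $2\cdot4^{kn}\exp(-2kn)=o(1)$.
\end{proof}

This completes the proof of Theorem~\ref{thm:random}, and with it the proof of Theorem~\ref{thm:main}.

\section{Concluding Remarks}\label{sec:conclusion}

The extension to dense graphs comes from a difference in counting. A core in~\cite{DPR} can have on the order of $d^2$ edges. Enumerating cores thus costs a factor $2^{\Theta(d^2)}$, which a saving of $n^{-\Theta(d)}$ absorbs only when $d=O(\log n)$. Our intervals are indexed by patterns with at most $3d$ edges, so there are only $k^{O(d)}$ of them. The constants $1/60$ and $1/40000$ were chosen to keep the arithmetic simple.

Like the original argument, ours bounds the total magnitude of the coefficients. It says nothing about the number of monomials when the coefficients are unrestricted, which is the first open problem raised in~\cite{DPR}. It would also be interesting to know whether the explicit form~\eqref{eq:mu-matchings} can be used to prove coefficient size lower bounds for Sum-of-Squares.

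\end{document}
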